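\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\CB}{\mathrm{CB}}
\newcommand{\CBS}{\mathrm{CBS}}
\newcommand{\vp}{\varepsilon}
\newcommand{\ub}{\overline{u}}
\newcommand{\yb}{\overline{y}}
\newcommand{\zb}{\overline{z}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[Strictly singular operators on subspaces]{When is there a strictly singular non-compact operator on a subspace?}
\author{Claude}
\date{Autonomous unpublished manuscript}

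\begin{document}

\begin{abstract}
Schlumprecht proved that if a Banach space contains weakly null sequences whose transfinite $\ell_1$-behavior differs sufficiently, then there is a strictly singular non-compact operator on one of its subspaces. We give a short proof, which also removes the assumption that the space does not contain $c_0$. We include a short proof of his companion criterion for spreading models.
\end{abstract}

\maketitle

\section{Introduction}\label{S:1}

The scalar-plus-compact problem, solved by Argyros and Haydon \cite{AH}, has the following variant for subspaces.
\begin{enumerate}
\item[(Q1)] Given an infinite dimensional Banach space $X$, can one find a subspace $Y$ and an operator $Y\to X$ which is not a compact perturbation of a multiple of the inclusion?
\end{enumerate}
Gowers \cite{Go} found such an operator for the Gowers--Maurey space, and a recent preprint of Wang and Zhu \cite{WZ} presents a reflexive space for which none exists. Schlumprecht \cite{Sch} obtained positive answers by studying a more specific question.
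\begin{enumerate}
\item[(Q2)] When does a seminormalized weakly null sequence have a subsequence which is the image of a seminormalized basic sequence under a strictly singular operator?
\end{enumerate}
He gave two criteria. The first, \cite[Theorem 1.1]{Sch}, concerns spreading models.

\begin{thm}\label{T:A}
Suppose that the normalized weakly null sequences $(x_n)$ and $(y_n)$ generate the spreading models $(e_n)$ and $(f_n)$, that $(e_n)$ is not equivalent to the unit vector basis of $c_0$, and that for some $\delta_n\searrow0$
\begin{equation}\label{E:delta}
\Big\|\sum a_if_i\Big\|\le\sup_{n}\ \sup_{i_1<\dots<i_n}\delta_n\Big\|\sum_{j=1}^na_{i_j}e_j\Big\|\qquad((a_i)\in c_{00}).
\end{equation}
Then, for suitable subsequences, $\tilde x_n\mapsto\tilde y_n$ defines a bounded strictly singular operator.
\end{thm}

The second criterion is the main theorem of \cite{Sch}, and it is our main subject. To state it, call $\cF\subset[\N]^{<\infty}$ a \emph{family} if it is nonempty, hereditary (closed under taking subsets), and compact in the pointwise topology. The accumulation points of $\cF$ are the sets $A$ such that $A\cup\{n\}\in\cF$ for infinitely many $n$. The Cantor--Bendixson derivatives $\cF^{(\beta)}$ are hereditary, and $\CB(\cF)$ denotes the first $\beta$ with $\cF^{(\beta)}=\emptyset$. The \emph{strong} index is
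\[
\CBS(\cF)=\sup_{N}\ \min_{L\subset N}\ \CB\big(\cF\cap[L]^{<\infty}\big),
\]
where $N$ and $L$ are infinite subsets of $\N$.

\begin{defn}\label{D:1}
For a weakly null sequence $\zb=(z_n)\subset B_X$ and $c>0$ put
\begin{align*}
\cA(\zb,c)&=\big\{A\in[\N]^{<\infty}:\text{some $f\in B_{X^*}$ has $f(z_i)\ge c$ for all $i\in A$}\big\},\\
\cB(\zb,c)&=\Big\{A\in[\N]^{<\infty}:\Big\|\sum_{i\in A}a_iz_i\Big\|\ge c\sum_{i\in A}|a_i|\text{ for all }(a_i)\Big\},\\
\beta_0(\zb)&=\sup\big\{\beta<\omega_1:\CBS(\cB(\zb,c))>\beta\text{ for some }c>0\big\}.
\end{align*}
Let $B(\beta,X)$ be the supremum of those $c>0$ for which $\CBS(\cB(\zb,c))>\beta$ for some seminormalized weakly null $\zb\subset B_X$, with $\sup\emptyset=0$.
\end{defn}

The Hahn--Banach theorem gives $\cB(\zb,c)\subset\cA(\zb,c)$. Both are families: if all finite subsets of an infinite set $L$ belonged to $\cA(\zb,c)$, weak$^*$ compactness would give an $f$ with $f(z_i)\ge c$ for all $i\in L$.

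\begin{thm}\label{T:B}
Let $X$ be a Banach space with a basis and let $\gamma\le\omega_1$. Suppose that
\begin{enumerate}
\item[a)] $\yb=(y_n)\subset B_X$ is seminormalized and weakly null, and $\beta_0(\yb)\le\gamma$;
\item[b)] $\inf_{\beta<\gamma}B(\beta,X)>0$.
\end{enumerate}
Then $\yb$ has a subsequence $(\tilde y_n)$ such that, for some seminormalized block basis $(x_n)$ in $X$, the assignment $x_n\mapsto\tilde y_n$ defines a bounded strictly singular operator from $[x_n]$ to $[\tilde y_n]$.
\end{thm}

\begin{rem}
This is \cite[Theorem 1.4]{Sch}, without the hypothesis made there that $X$ does not contain $c_0$. We work throughout with the lower $\ell_1$-constant $c$, whereas \cite{Sch} also uses its reciprocal.

The requirement that $\yb$ be weakly null is missing in the introduction of \cite{Sch}, but is explicit in the restatement which is proved there, \cite[Theorem 6.7]{Sch}. It cannot be omitted, as we show at the end of Section \ref{S:5}. That restatement assumes $\CBS(\cA(\yb,c))\le\gamma$ for all $c>0$, which implies $\beta_0(\yb)\le\gamma$. Our proof also works unchanged if $\cB$ is replaced by $\cA$ in the definition of $B(\beta,X)$.
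\end{rem}

To our knowledge, the only earlier proof of Theorem \ref{T:B} is the one in Sections 3--6 of \cite{Sch}. We keep its outline, which is to place a mixed Schreier norm between $\yb$ and a weighted sum of weakly null sequences. The difficulty is that the summands may cancel. In \cite{Sch} this is overcome by constructing a transfinite hierarchy of families, proving a universality theorem and a cancellation lemma for it, and using a Ramsey-theoretic lemma from \cite{AMT}. We need none of these. We choose the terms of all the summands in a single recursion, in which each functional is made almost zero on every vector it is not meant to detect.

Several ingredients have predecessors. Weighted sums of interlaced sequences are used for ordinary spreading models in \cite[Proposition 3.2]{AOST}. Partial unconditionality for arrays appears in \cite{AS}, where the spreading model criterion is strengthened, and in \cite{Fr}. Our Proposition \ref{P:array} is an array version of the lower $\ell_1$-estimates of \cite{AMT,AG}. The weak$^*$ convergent trees of functionals in its proof are familiar from the Szlenk index; see \cite{AA,AJO}. A related higher order criterion, under partial unconditionality assumptions, is in \cite{PB}.

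Section \ref{S:2} proves Theorem \ref{T:A} and is not used later. Sections \ref{S:3}--\ref{S:5} prove Theorem \ref{T:B}. Besides the Hahn--Banach, Alaoglu and Mazur theorems, they use two classical facts \cite{LT}. The first is the Bessaga--Pe\l czy\'nski principle: in a space with a basis, every seminormalized weakly null sequence has a subsequence equivalent to a block basis. The second, needed only if $X$ contains $c_0$, is Sobczyk's theorem: every copy of $c_0$ in a separable space is complemented.

As in \cite{Sch}, scalars are real. We write $[x_n]$ for the closed linear span of $(x_n)$ and $c_{00}$ for the finitely supported scalar sequences. For a family $\cF$ and $a\in c_{00}$ we put
\[
\|a\|_{\cF}=\max_{A\in\cF}\sum_{i\in A}|a_i|.
\]

\section{The criterion for spreading models}\label{S:2}

A spreading model $(e_i)$ of a normalized weakly null sequence is 1-spreading and suppression 1-unconditional \cite{BL}. Hence, with $s_\ell=\|\sum_{i\le\ell}e_i\|$,
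\[
\Big\|\sum_{i\in F}a_ie_i\Big\|\ge\tfrac12s_{\#F}\min_{i\in F}|a_i|,
\]
and $s_\ell\to\infty$ unless $(e_i)$ is equivalent to the $c_0$-basis. As in \cite{Sch}, we use Schreier unconditionality.

\begin{thm}[Odell \cite{O}]\label{T:O}
Every normalized weakly null sequence has a basic subsequence $(x_i)$ such that $\|\sum_{i\in F}a_ix_i\|\le3\|\sum a_ix_i\|$ whenever $\#F\le\min F$.
\end{thm}

The following proof splits a vector according to the size of its coefficients, as is done in \cite{Sch,AOST}.

\begin{proof}[Proof of Theorem \ref{T:A}]
Choose $\vp_k\searrow0$ and then integers $\ell_k$ so that
\[
k\vp_k+2\sup_n\delta_n\min(n\vp_k,6)\le2^{-k}\qquad\text{and}\qquad\vp_{k+1}s_{\ell_k}>12.
\]
Apply Theorem \ref{T:O} and pass to sufficiently sparse subsequences. Then, for $F\subset[k,\infty)$ with $\#F\le\ell_k$,
\begin{equation}\label{E:2.1}
\begin{gathered}
\Big\|\sum_{i\in F}a_ie_i\Big\|\le2\Big\|\sum_{i\in F}a_ix_i\Big\|\le6\Big\|\sum a_ix_i\Big\|,\\
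\Big\|\sum_{i\in F}a_iy_i\Big\|\le2\Big\|\sum_{i\in F}a_if_i\Big\|.
\end{gathered}
\end{equation}
Let $x=\sum a_ix_i$ have norm at most one. By the choice of $\ell_k$ and the first line of \eqref{E:2.1},
\begin{equation}\label{E:2.2}
\#\{i\ge k:|a_i|>\vp_{k+1}\}<\ell_k.
\end{equation}
Put $E_k=\{i:\vp_{k+1}<|a_i|\le\vp_k\}$. Applying \eqref{E:2.1} and \eqref{E:delta} to $F=E_k\cap[k,\infty)$ gives
\[
\Big\|\sum_{i\in E_k}a_iy_i\Big\|\le k\vp_k+2\sup_n\delta_n\min(n\vp_k,6)\le2^{-k}.
\]
Fewer than $k+\ell_k$ coefficients exceed $\vp_k$ in modulus. So, for $a\in c_{00}$ and every $k$,
\begin{equation}\label{E:2.3}
\Big\|\sum a_iy_i\Big\|\le(k+\ell_k)\max_i|a_i|+2^{1-k}.
\end{equation}
Since $\max|a_i|\le3$, the operator $T:x_i\mapsto y_i$ is bounded, and \eqref{E:2.3} extends to the unit ball of $[x_i]$.

Every $d$-dimensional subspace of $[x_i]$ contains a nonzero vector with at least $d$ coefficients of maximal modulus. (This is Milman's argument \cite{M}: take an extreme point of its unit ball for the norm $\max|a_i|$. If fewer than $d$ coefficients had modulus one, we could perturb it in both directions by a vector vanishing at these coordinates.) Take $d=m+\ell_m$ and normalize this vector. Then \eqref{E:2.2} forces $\max|a_i|\le\vp_{m+1}$. Thus every infinite dimensional subspace contains unit vectors with $\max|a_i|$ arbitrarily small, and \eqref{E:2.3} shows that $T$ is strictly singular.
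\end{proof}

\section{A rank for compact families and its basic properties}\label{S:3}

Fix a free ultrafilter $\cU$ on $\N$. A statement holds for \emph{most} $n$ if the set of $n$ satisfying it belongs to $\cU$. In the notation $A\cup\{n\}$ we always assume that $n$ is larger than all elements of $A$.

A family $\cG$ contains no infinite increasing chain, so we may define its \emph{rank function} $\rho$ by recursion. Put $\rho(A)=-1$ if $A\notin\cG$. For $A\in\cG$, let $\rho(A)$ be the least ordinal such that
\begin{equation}\label{E:R1}
\rho(A\cup\{n\})<\rho(A)\quad\text{for most }n.
\end{equation}
This ordinal is countable, and by its minimality
\begin{equation}\label{E:R2}
\text{if }0\le\beta<\rho(A),\text{ then }\rho(A\cup\{n\})\ge\beta\quad\text{for most }n.
\end{equation}
We say that a family $\cF$ has \emph{height at most $\alpha$} if there is a map $r:\cF\to[0,\alpha]$ with $r(A\cup\{n\})<r(A)$ whenever $A\cup\{n\}\in\cF$.

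\begin{lem}\label{L:rank}
Let $\cG_1,\cG_2,\dots$ be families with rank functions $\rho_1,\rho_2,\dots$. There is a set $M=\{m_1<m_2<\dots\}$ such that, for every $k$,
\begin{enumerate}
\item[a)] $\CB(\cG_k\cap[L]^{<\infty})=\rho_k(\emptyset)+1$ for all infinite $L\subset M$;
\item[b)] $\cG_k\cap[\{m_k,m_{k+1},\dots\}]^{<\infty}$ has height at most $\rho_k(\emptyset)$.
\end{enumerate}
\end{lem}

\begin{proof}
As $k$, $A$ and $\beta$ vary, \eqref{E:R1} and \eqref{E:R2} provide countably many members of $\cU$. List them, and choose $m_i>m_{i-1}$ in the first $i$ of them. Require also that $\rho_k(A\cup\{m_i\})<\rho_k(A)$ for all $k\le i$ and all $A\in\cG_k$ contained in $\{m_1,\dots,m_{i-1}\}$. Then (b) holds with $r=\rho_k$.

Each instance of \eqref{E:R1} and \eqref{E:R2} now holds for all but finitely many $n\in M$. Hence, for infinite $L\subset M$, we have $\rho_k(A)\ge\beta+1$ if and only if $\rho_k(A\cup\{n\})\ge\beta$ for infinitely many $n\in L$. By induction on $\beta$, a finite set $A\subset L$ belongs to $(\cG_k\cap[L]^{<\infty})^{(\beta)}$ if and only if $\rho_k(A)\ge\beta$. Taking $A=\emptyset$ gives (a).
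\end{proof}

\begin{lem}\label{L:tree}
Let $\zb\subset B_X$ be weakly null with $\CBS(\cA(\zb,c))>\alpha$. After passing to a subsequence of $\zb$, there are sets $D_\beta\subset2B_{X^*}$, $\beta\le\alpha$, all containing $0$, with the following property. If $\beta'<\beta\le\alpha$ and $W$ is a weak$^*$ open set which meets $D_\beta$, then for most $n$ there is an $h\in W\cap D_{\beta'}$ with $h(z_n)>c/2$.
\end{lem}

\begin{proof}
Pass to a subsequence so that $\cG=\cA(\zb,c)$ satisfies $\CB(\cG\cap[L]^{<\infty})>\alpha$ for all infinite $L$. By Lemma \ref{L:rank}(a), its rank function has $\rho(\emptyset)\ge\alpha$.

By recursion on $\rho(A)$ we define, for $A\in\cG$, a functional $f_A\in B_{X^*}$ with $f_A(z_i)\ge c$ for all $i\in A$. If $\rho(A)=0$, take any such functional. Otherwise $0\le\rho(A\cup\{n\})<\rho(A)$ for most $n$, and we put
\[
f_A=\text{weak$^*$-}\lim_{n\to\cU}f_{A\cup\{n\}}.
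\]
Let $D_\beta=\{f_A-f_\emptyset:\rho(A)\ge\beta\}$. This set contains $0$ for $\beta\le\alpha$.

Suppose that $f_A-f_\emptyset\in W$ and $\rho(A)\ge\beta>\beta'$. For most $n$, the functional $h=f_{A\cup\{n\}}-f_\emptyset$ lies in $W$ by the definition of $f_A$, lies in $D_{\beta'}$ by \eqref{E:R2}, and satisfies $h(z_n)\ge c-f_\emptyset(z_n)>c/2$ because $\zb$ is weakly null.
\end{proof}

\section{A lower estimate for arrays}\label{S:4}

\begin{pro}\label{P:array}
Let $c>0$. For each $k$ in a nonempty subset of $\N$, let $\cF_k$ be a family of height at most $\alpha_k$ which contains all singletons, and let $\zb^k\subset B_X$ be weakly null with $\CBS(\cA(\zb^k,c))>\alpha_k$. Then there are subsequences $(u_{k,i})_{i\in\N}$ of the $\zb^k$ such that
\[
\Big\|\sum_{k,i}a_{k,i}u_{k,i}\Big\|\ge\frac c{16}\max_k\big\|(a_{k,i})_i\big\|_{\cF_k}
\]
for all finitely supported $(a_{k,i})$.
\end{pro}

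\begin{proof}
Let $r_k:\cF_k\to[0,\alpha_k]$ witness the bound on the height. Apply Lemma \ref{L:tree} to each $\zb^k$ to obtain sets $D^k_\beta$. List the pairs $p=(k,i)$ in a sequence in which $(k,i)$ precedes $(k,i+1)$, and fix $\vp_p>0$ with $\sum_p\vp_p\le c/8$.

We choose the vectors $u_p$ in this order. We also choose functionals $g^k_A\in D^k_{r_k(A)}$ for $A\in\cF_k$: we start with $g^k_\emptyset=0$, and for $A\ne\emptyset$ we choose $g^k_A$ together with $u_{k,\max A}$. At every stage, all vectors and functionals chosen so far will satisfy
\begin{equation}\label{E:inv}
g^k_A(u_q)>c/2\ \text{ if }q\in\{k\}\times A,\qquad|g^k_A(u_q)|<\vp_q\ \text{ otherwise}.
\end{equation}

Let $p=(k,i)$ be the next pair. Consider a set $A\subset\{1,\dots,i-1\}$ with $A\cup\{i\}\in\cF_k$. The finitely many strict inequalities \eqref{E:inv} which $g^k_A$ satisfies so far define a weak$^*$ open set $W_A$ containing $g^k_A$. Since $r_k(A\cup\{i\})<r_k(A)$, Lemma \ref{L:tree} gives, for most $n$, a functional
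\[
h_{A,n}\in W_A\cap D^k_{r_k(A\cup\{i\})}\quad\text{with}\quad h_{A,n}(z^k_n)>c/2.
\]
There are only finitely many such $A$, and only finitely many nonzero functionals have been chosen. So we can fix one $n$ which works for all these $A$, exceeds the indices already used in $\zb^k$, and satisfies $|g(z^k_n)|<\vp_p$ for every functional $g$ already chosen. Put $u_p=z^k_n$ and $g^k_{A\cup\{i\}}=h_{A,n}$. Then \eqref{E:inv} is preserved, and the recursion is complete.

Now let $u=\sum a_pu_p$ and $s=\max_k\|(a_{k,i})_i\|_{\cF_k}$. Since the families contain the singletons, $|a_p|\le s$ for all $p$. Choose $k$ and $A\in\cF_k$ with $\sum_{i\in A}|a_{k,i}|=s$, and split $A$ into $A^+=\{i\in A:a_{k,i}>0\}$ and $A^-=A\setminus A^+$. By \eqref{E:inv},
\[
4\|u\|\ge g^k_{A^+}(u)-g^k_{A^-}(u)\ge\frac c2\,s-2s\sum_p\vp_p\ge\frac c4\,s.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T:B}}\label{S:5}

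The next lemma is due to Pe\l czy\'nski and Semadeni \cite{PS}. We include the usual proof.

\begin{lem}\label{L:c0}
If $K$ is a countable compact metric space, then every infinite dimensional closed subspace $V$ of $C(K)$ contains a copy of $c_0$.
\end{lem}

\begin{proof}
We use induction on the Cantor--Bendixson index of $K$. The last nonempty derivative $F$ of $K$ is finite, so we may assume that the elements of $V$ vanish on $F$. Every compact $L\subset K\setminus F$ has smaller index. If restriction to one such $L$ is an isomorphism on $V$, the induction hypothesis applies. Otherwise we can choose unit vectors $v_j\in V$ successively so that $|v_j|<4^{-j}$ on the compact set $\bigcup_{i<j}\{|v_i|\ge4^{-i}\}$. The sets $\{|v_j|\ge4^{-j}\}$ are then disjoint, so $\frac23\max|a_j|\le\|\sum a_jv_j\|\le\frac43\max|a_j|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}]
\emph{Step 1: the families.}
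Passing to a subsequence and rescaling do not increase $\beta_0(\yb)$, so we may assume that $\frac14\le\|y_n\|\le1$. Apply Lemma \ref{L:rank} to the families $\cA(\yb,4^{-k})$, and replace $\yb$ by the subsequence indexed by $M$. We obtain countable ordinals $\alpha_k$ such that
\begin{equation}\label{E:CB}
\CB\big(\cA(\yb,4^{-k})\cap[L]^{<\infty}\big)=\alpha_k+1\quad\text{for all infinite }L\subset\N,
\end{equation}
and such that
\[
\cF_k=\big\{A\in\cA(\yb,4^{-k}):A\subset[k,\infty)\text{ or }\#A=1\big\}
\]
has height at most $\alpha_k$. Indeed, $\cA(\yb,4^{-k})$ contains all singletons, so $\alpha_k\ge1$, and we may extend the map from Lemma \ref{L:rank}(b) by $r(\{i\})=0$ for $i<k$.

\smallskip
\emph{Step 2: $\alpha_k<\gamma$.}
By \eqref{E:CB}, Proposition \ref{P:array} applies to the single sequence $\yb$ and the family $\cF_k$. It gives a subsequence $\ub$ of $\yb$ with $\|\sum a_iu_i\|\ge4^{-k-2}\|a\|_{\cF_k}$. Therefore $\cB=\cB(\ub,4^{-k-3})$ contains every union of two members of $\cF_k$.

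Let $L$ be infinite, $n\in L$, and $L'=L\cap(n+k,\infty)$. The map $A\mapsto\{n\}\cup A$ embeds $\cF_k\cap[L']^{<\infty}$ homeomorphically in $\cB\cap[L]^{<\infty}$. By \eqref{E:CB}, it follows that $\{n\}\in(\cB\cap[L]^{<\infty})^{(\alpha_k)}$. This holds for all $n\in L$, so $\emptyset$ belongs to the next derivative. Hence $\CBS(\cB)>\alpha_k+1$, and
\[
\alpha_k+1\le\beta_0(\ub)\le\beta_0(\yb)\le\gamma.
\]

\smallskip
\emph{Step 3: the operator.}
For $a\in c_{00}$ put $\tn a=\sup_k2^{-k}\|a\|_{\cF_k}$. Let $f\in B_{X^*}$. The set $\{i:4^{-k}<|f(y_i)|\le4^{1-k}\}$ is a union of at most $k+1$ members of $\cF_k$: at most $k-1$ singletons below $k$, and one set for each sign of $f(y_i)$. Consequently, if $\sup_i|f(y_i)|\le4^{1-m}$, then
\begin{equation}\label{E:upper}
\Big|f\Big(\sum a_iy_i\Big)\Big|\le\sum_{k\ge m}4^{1-k}(k+1)\|a\|_{\cF_k}\le\eta_m\tn a,
\end{equation}
where $\eta_m=4\sum_{k\ge m}(k+1)2^{-k}$. Note that $\eta_1=12$ and $\eta_m\to0$.

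Fix $0<c<\inf_{\beta<\gamma}B(\beta,X)$. By Step 2 and the inclusion $\cB(\zb,c)\subset\cA(\zb,c)$, there are weakly null sequences $\zb^k\subset B_X$ with $\CBS(\cA(\zb^k,c))>\alpha_k$. Take $(u_{k,i})$ from Proposition \ref{P:array} and put
\[
x_i=\sum_{k=1}^\infty2^{-k}u_{k,i}.
\]
Apply the proposition to the partial sums of these series, and use \eqref{E:upper} with $m=1$. This gives
\begin{equation}\label{E:main}
\frac1{12}\Big\|\sum a_iy_i\Big\|\le\tn a\le\frac{16}c\Big\|\sum a_ix_i\Big\|.
\end{equation}
The sequence $(x_i)$ is weakly null, and it is seminormalized by \eqref{E:main}. So some subsequence $(x_i)_{i\in I}$ is equivalent to a seminormalized block basis. By \eqref{E:main}, $Tx_i=y_i$ defines a bounded operator $T:[x_i:i\in I]\to X$. It remains to show that $T$ is strictly singular.

\smallskip
\emph{Step 4: strict singularity.}
The set
\[
K=\bigcup_k\big\{2^{-k}\sigma:\sigma\in\{-1,0,1\}^{\N},\ \supp\sigma\in\cF_k\big\}
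\]
is countable and compact in $[-1,1]^{\N}$, and $\tn a=\max_{t\in K}|\sum a_it_i|$. Thus \eqref{E:main} says that $T$ factors through a subspace of $C(K)$. Suppose that $T$ is bounded below on an infinite dimensional closed subspace $V$. Then $V$ embeds in $C(K)$, and by Lemma \ref{L:c0} it contains a sequence $(v_j)$ equivalent to the $c_0$-basis. If $X$ does not contain $c_0$, as is assumed in \cite{Sch}, the proof is finished.

In general, $(Tv_j)$ is also equivalent to the $c_0$-basis. Sobczyk's theorem then gives $\theta>0$ and a weak$^*$ null sequence $(f_j)\subset B_{X^*}$ with $f_j(Tv_l)=\theta\delta_{jl}$. The elements $(f_j(y_i))_i$ of $c_0$ are bounded and tend to zero coordinatewise as $j\to\infty$, so they tend to zero weakly. By Mazur's theorem, for each $m$ there is a convex combination $f$ of some $f_1,\dots,f_N$ with $\sup_i|f(y_i)|\le4^{1-m}$. By \eqref{E:upper} and \eqref{E:main},
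\[
\theta=f\Big(T\sum_{j\le N}v_j\Big)\le\frac{16\eta_m}c\,\sup_n\Big\|\sum_{j\le n}v_j\Big\|.
\]
The right side tends to zero as $m\to\infty$, which is a contradiction.
\end{proof}

\begin{rem}
The theorem fails for block bases $\yb$ which are not weakly null, even if $X$ does not contain $c_0$. Let $\yb$ be the unit vector basis of James' space $J$, with the norm $\sup(\sum_j(\sum_{i\in I_j}a_i)^2)^{1/2}$ taken over disjoint intervals $I_j$. Let $Z$ be the Figiel--Johnson version of Tsirelson's space (see \cite{LT} for both spaces), and give $X=J\oplus Z$ the interlaced basis. Then $X^{**}=X\oplus\R y^{**}$, where $y^{**}$ is the weak$^*$ limit of $\yb$. In particular $X^*$ is separable and $X$ does not contain $c_0$.

The basis of $Z$ shows that $B(n,X)\ge\frac12$ for all $n<\omega$. An alternating sum of $n$ of the $y_i$ has norm $\sqrt n$, so the members of $\cB(\yb,c)$ have at most $c^{-2}$ elements and $\beta_0(\yb)\le\omega$. Thus all the other hypotheses hold with $\gamma=\omega$.

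Let $(x_n)$ be a seminormalized block basis and suppose that $R:x_n\mapsto\tilde y_n$ is bounded. Along a subsequence, $x_n\to x+ty^{**}$ weak$^*$, for some $x\in X$ and $t\in\R$. So $x_n-tRx_n\to x$ weakly, and $x=0$ because these vectors tend to zero coordinatewise. By Mazur's theorem there is a convex block sequence $(v_j)$ of $(x_n)$ with $\|v_j-tRv_j\|\to0$. It is seminormalized, since $\|Rv_j\|\ge1$. On the span of a suitable subsequence of $(v_j)$ we therefore have $\|v-tRv\|\le\frac12\|v\|$. Hence $R$ is not strictly singular.
\end{rem}

\end{document}
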